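\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\normal}[1]{\langle\!\langle #1 \rangle\!\rangle}

\begin{document}

\title{Residually amenable one-relator groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Baumslag--Gersten groups are residually elementary amenable, answering a question of Linton. More generally, we give two constructions of amenable quotients of one-relator groups which work in the absence of non-cyclic finite or solvable quotients. We also disprove Linton's conjecture on the derived series of a one-relator group.
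\end{abstract}

\maketitle

\section{Introduction}

A group is \emph{residually amenable} if each of its non-trivial elements survives in some amenable quotient. We write $\E$ for the class of locally indicable elementary amenable groups, and call a group \emph{free-by-$\E$} if it has a free normal subgroup $M$ with quotient in $\E$. Such a group is residually elementary amenable, since the derived series of $M$ has trivial intersection.

Arzhantseva asked whether every one-relator group is residually amenable \cite[Problem 18.6]{Ko}. The answer is positive for one-relator groups with torsion \cite{Wi21} and, by the preprints \cite{OA26a,OA26b}, for those without Baumslag--Solitar subgroups, since all of these groups are residually finite. It is also positive for the residually rationally solvable ones, which Linton characterised in \cite{Li24}. None of these results applies to the Baumslag--Gersten group $G(1,2)$, where for non-zero integers $l,k$ we put
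\[
G(l,k)=\langle a,t\mid (tat^{-1})\,a^l\,(tat^{-1})^{-1}=a^k\rangle .
\]
Indeed, all finite quotients of $G(1,2)$ are cyclic \cite{Ba69}, and so are all its solvable quotients. Linton \cite{Li24} singled out these groups as the test case for Arzhantseva's question. Our first theorem settles this case.

\begin{theorem}
\label{BG}
For all non-zero $l$ and $k$, the group $G(l,k)$ has a free normal subgroup whose quotient is locally indicable and \emph{(}locally solvable\emph{)}-by-$\Z$. In particular, $G(l,k)$ is residually elementary amenable.
\end{theorem}

\cref{BG} is an instance of a criterion that can be read from the Magnus splitting. Let $X$ be a finite set. In the free group on $X\sqcup\{t\}$, put $x_i=t^ixt^{-i}$ and $X_i=\{x_i\mid x\in X\}$. Let $n\geqslant 1$, and let $r$ be a cyclically reduced word over $X_0\cup\dots\cup X_n$ which involves letters of both $X_0$ and $X_n$. By the Freiheitssatz \cite{Ma30}, the group $G=\langle X,t\mid r\rangle$ is an HNN extension of
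\[
H=\langle X_0,\dots,X_n\mid r\rangle
\]
along the shift $\sigma\colon A\to B$, where $A=F(X_0,\dots,X_{n-1})$ and $B=F(X_1,\dots,X_n)$. Put $C=F(X_1,\dots,X_{n-1})$. We call $r$ \emph{one-sided} if there is a retraction $\rho\colon H\to B$ with $\rho(X_0)\subset C$. This holds, for instance, if deleting the letters of $X_0$ from $r$ leaves a freely trivial word.

\begin{theorem}
\label{one_sided}
Let $r$ be one-sided, and suppose that one of the following holds:
\begin{enumerate}
\item\label{os1} $H$ is residually rationally solvable.
\item\label{os2} $\rho(X_0)=1$, and $H$ has a free normal subgroup whose quotient lies in $\E$ and in which $B$ has solvable image.
\end{enumerate}
Then $G$ is free-by-$\E$. In case \eqref{os1}, the quotient may be taken to be \emph{(}locally solvable\emph{)}-by-$\Z$.
\end{theorem}

Baumslag, Miller and Troeger \cite{BMT07} generalised $G(1,2)$ by replacing $a$ and $t$ in its relator with other words. The resulting groups are natural candidates for a negative answer to Arzhantseva's question; see \cite{Be25,FW26}. Our next result treats many of them, including ones whose relator is not one-sided. Consider a word
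\[
g=t^{m_0}a^{e_1}t^{m_1}\cdots a^{e_s}t^{m_s},\qquad s\geqslant 0,
\]
with all exponents non-zero. Its \emph{heights} are $h_0=0$ and $h_j=m_0+\dots+m_{j-1}$ for $1\leqslant j\leqslant s+1$.

\begin{theorem}
\label{BMT}
Let $R(p,y)$ be a cyclically reduced word which involves both letters and has exponent sum zero in $y$. Suppose that $P=\langle p,y\mid R\rangle$ is free-by-$\E$. Suppose also that, after possibly replacing $t$ with $t^{-1}$, one of the following holds:
\begin{enumerate}
\item\label{bmt1} $h_1,\dots,h_s>0$ and $h_{s+1}\geqslant 0$.
\item\label{bmt2} The largest height occurs only once, at an index $1\leqslant j\leqslant s$, and the smallest height occurs at some index greater than $j$.
\end{enumerate}
Then $\langle a,t\mid R(a,gag^{-1})\rangle$ is free-by-$\E$.
\end{theorem}

Every Baumslag--Solitar group $\BS(l,k)=\langle p,y\mid yp^ly^{-1}=p^k\rangle$ may serve as $P$. So may every group that the theorem produces, and thus it can be iterated. The condition on $g$ is met whenever the largest and smallest heights each occur once, and also whenever $s\leqslant 1$. The latter case covers the groups that Berlai proved sofic in \cite{Be25}, together with the example left open there. For some of the groups in \cref{BMT}, weaker or different approximation properties were known: Son \cite{So26} has recently shown that all one-relator groups are sofic, and Fournier-Facio and Willett \cite{FW26} established the lifting property for $G(1,2)$.

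The second problem raised in \cite{Li24} concerns the ordinary derived series; see also \cite[Conjecture 2.7.3]{LN25}. Linton conjectured that for every one-relator group $G=F/\normal{w}$ there is a word $r$ with $w\in r[\normal{r},\normal{r}]$ and $G^{(\omega+1)}=G^{(\omega)}=\normal{r}_G$. This is false.

\begin{theorem}
\label{derived}
Let $k>1$ be such that $k-1$ has an odd prime factor, and let $G=G(1,k)$. Then $G^{(\omega)}$ is a non-trivial free group. In particular, $G^{(\omega+1)}\neq G^{(\omega)}$.
\end{theorem}

We do not answer Arzhantseva's question in general; see \cref{conj} for the first case that our arguments leave open.

The amenable quotients that we build are twisted versions of Hall's wreath powers \cite{Ha62}. To show that their kernels are free we use a theorem of Linton, recalled in \cref{free_kernel}. The proof of \cref{derived} also uses a criterion of Labute and Schmidt for pro-$p$ groups. All other results that we use are classical.

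\section{HNN extensions along retracts}

Let $U$ be a group and let $J\leqslant U$ be a subgroup acting on a group $K$. The amalgam $(K\rtimes J)*_JU$ is the semidirect product of $U$ with the free product of the conjugates $uKu^{-1}$, where $u$ runs over a transversal for $U/J$. Let $D$ be the kernel of the map from this free product to the direct sum $\Sigma$ of its factors. Then $D$ is free, and it is normal in the amalgam. For an integer $c\geqslant 1$, define
\[
W_c(K,J,U)=\big((K\rtimes J)*_JU\big)/D^{(c)},
\]
where $D^{(c)}$ is the $c^{\text{th}}$ derived subgroup.

This group is an extension of the free solvable group $D/D^{(c)}$ by $\Sigma\rtimes U$. It contains $K\rtimes J$ and $U$, and these subgroups intersect in $J$. It is amenable, elementary amenable, solvable or locally indicable whenever both $K$ and $U$ are. Moreover, any homomorphism from the amalgam to a solvable group of derived length at most $c$ factors through it.

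\begin{lemma}
\label{restriction}
Let $K'\leqslant K$ and $U'\leqslant U$, and suppose that $K'$ is invariant under $J'=J\cap U'$. Then the subgroup of $W_c(K,J,U)$ generated by $K'$ and $U'$ is canonically isomorphic to $W_c(K',J',U')$. It meets $K\rtimes J$ in $K'\rtimes J'$.
\end{lemma}

\begin{proof}
Extend a transversal for $U'/J'$ to one for $U/J$. We see that the amalgam for the primed data embeds in the original amalgam and meets $D$ in the corresponding subgroup $D'$.

The group $D$ is the fundamental group of a bipartite graph. Its vertices are the elements of $\Sigma$ and the cosets of the summands of $\Sigma$, and each element is joined to the cosets containing it. The graph for $D'$ is a subgraph of this one. Hence $D'$ is a free factor of $D$, and so $D^{(c)}\cap D'=(D')^{(c)}$. This proves the first claim. The second follows on projecting to $\Sigma\rtimes U$.
\end{proof}

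Berlai \cite{Be16} showed that an HNN extension of an amenable group is residually amenable if the isomorphism between the associated subgroups extends to an automorphism of the base. The next theorem places no condition on the isomorphism.

\begin{theorem}
\label{retract}
Let $H$ be a group, let $B$ be a retract of $H$ and let $\sigma\colon A\to B$ be an isomorphism from a subgroup $A\leqslant H$. Then the HNN extension
\[
\langle H,t\mid tat^{-1}=\sigma(a),\ a\in A\rangle
\]
has a quotient $V\rtimes\langle t\rangle$ such that $H$ embeds in $V$. If $H$ is amenable, elementary amenable or locally indicable, then so is $V$. If $H$ is solvable, then $V$ is locally solvable.

In particular, an HNN extension of an amenable group along a retract is free-by-amenable.
\end{theorem}

\begin{proof}
Fix $c\geqslant 1$ and write $H=K\rtimes B$. Take copies $H_i=K_i\rtimes B_i$ for $i\in\Z$, and identify $A_{i+1}$ with $B_i$ by means of $\sigma$. For $i\leqslant j$, define a group $V_{[i,j]}$ generated by $H_i,\dots,H_j$ by
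\[
V_{[j,j]}=H_j,\qquad V_{[i,j]}=W_c\big(K_i,A_{i+1},V_{[i+1,j]}\big).
\]
Here $A_{i+1}=B_i$ acts on $K_i$ as it does in $H_i$.

By construction, $V_{[i,j]}$ contains $H_i$ and $V_{[i+1,j]}$. We claim that its subgroup $\langle H_i,\dots,H_{j-1}\rangle$ is $V_{[i,j-1]}$. This is clear if $j=i+1$. If $j>i+1$, then by induction $\langle H_{i+1},\dots,H_{j-1}\rangle$ is $V_{[i+1,j-1]}$. This subgroup contains $A_{i+1}$, and the claim follows from \cref{restriction} with $K'=K_i$.

The groups $V_{[i,j]}$ thus form a directed system under inclusion. Let $V$ be their union. Each $V_{[i,j]}$ inherits the listed properties from $H$, which gives the statements about $V$. The construction is invariant under shifting indices, so the maps $H_i\to H_{i+1}$ extend to an automorphism $t$ of $V$. Identifying $H$ with $H_0$, we have $tat^{-1}=\sigma(a)$ in $V\rtimes\langle t\rangle$ for all $a\in A$.

Finally, the kernel of the map from the HNN extension meets every conjugate of $H$ trivially. It therefore acts freely on the Bass--Serre tree and is free.
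\end{proof}

\section{Amenable quotients for one-sided relators}

Say that a homomorphism \emph{separates} a cyclically reduced relator if it kills no proper non-empty subword of a cyclic permutation of it. Equivalently, the relator labels an embedded loop in the Cayley graph of the image. By Weinbaum's theorem \cite{We72}, the identity map of a one-relator group separates its relator. Consequently, if $M$ is a free normal subgroup of a one-relator group, then the quotient map by $M^{(j)}$ separates the relator for all large $j$.

We use the following special case of \cite[Theorem 3.2]{Li24}.

\begin{theorem}[Linton]
\label{free_kernel}
Let $F$ be a finitely generated free group and let $w\in F$ be a cyclically reduced word involving at least two generators. If a homomorphism from $F/\normal{w}$ to a locally indicable group separates $w$, then its kernel is free.
\end{theorem}

For the rest of this section, $r$, $G$, $H$, $A$, $B$, $C$ and $\sigma$ are as in the introduction.

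\begin{corollary}
\label{criterion}
Let $V\in\E$, and let $\phi\colon G\to V\rtimes\Z$ be a homomorphism sending $X$ into $V$ and $t$ to a generator of $\Z$. If $\phi|_H$ separates $r$, then $\ker\phi$ is free.
\end{corollary}

\begin{proof}
Let $w$ be a cyclically reduced conjugate of $r$ over $X\sqcup\{t\}$. A subword of the cyclic word $w$ with non-zero exponent sum in $t$ survives in $\Z$. If a proper non-empty subword has exponent sum zero, then both it and its complement contain letters of $X$. It is then conjugate to a proper non-empty subword of the cyclic word $r$. So $\phi$ separates $w$, and \cref{free_kernel} applies.
\end{proof}

To apply \cref{retract}, we need a quotient of $H$ in which the images of $A$ and $B$ are still isomorphic via $\sigma$. The main step is to enlarge the image of $A$ while keeping that of $B$ fixed. We do this by an extremal edge argument in the tradition of the Freiheitssatz. We shall use that free solvable groups are residually torsion-free nilpotent \cite{Gr57}, and hence bi-orderable. We shall also use that locally indicable groups are left-orderable \cite{BH72}, so that their rational group rings are domains.

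\begin{proposition}
\label{magnus}
Under the hypotheses of \cref{one_sided}, there are an integer $c\geqslant 1$, a group $\overline H\in\E$ and a homomorphism $\pi\colon H\to\overline H$ separating $r$ such that
\[
A\cap\ker\pi\leqslant A^{(c)}\qquad\text{and}\qquad B^{(c)}\leqslant\ker\pi .
\]
In case \eqref{os1}, the group $\overline H$ is solvable.
\end{proposition}

\begin{proof}
In both cases, $H$ has a free normal subgroup $M$ such that $H/M\in\E$ and $B$ has solvable image in $H/M$. In case \eqref{os1} this follows from \cite[Corollary 1.2]{Li24}, which says that some term of the rational derived series of $H$ is free. In that case $H/M$ is solvable.

Put $X'=\{x\rho(x)^{-1}\mid x\in X_0\}$. Then $X'\cup X_1\cup\dots\cup X_n$ is a basis of the free group on $X_0\cup\dots\cup X_n$. Since $\rho(X_0)\subset C$, we have $A=F(X')*C$. In the new basis, $r$ is conjugate to a cyclically reduced word
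\[
r'=z_1^{\epsilon_1}b_1\cdots z_s^{\epsilon_s}b_s,\qquad z_i\in X',\quad \epsilon_i=\pm1,\quad b_i\in B.
\]
Applying $\rho$ gives $b_1\cdots b_s=1$. Put $\gamma_1=1$ and $\gamma_i=b_1\cdots b_{i-1}$. Since $r$ is not conjugate into $A$, some $\gamma_i$ lies outside $C$.

After replacing $M$ with a term of its derived series, we may assume that $H\to H/M$ separates both $r$ and $r'$. Choose $c$ so large that $B^{(c)}\leqslant M$ and that some $\gamma_i$ lies outside the image $\overline C$ of $C$ in $\overline B=B/B^{(c)}$. This is possible because $C$ is a retract of $B$. For the same reason, $\overline C=C/C^{(c)}$ is a retract of $\overline B$.

We have $H/\normal{B^{(c)}}=K\rtimes\overline B$, where $K$ has generators $z[b]=bzb^{-1}$, for $z\in X'$ and $b\in\overline B$, and relators
\[
r_b=z_1[b\gamma_1]^{\epsilon_1}\cdots z_s[b\gamma_s]^{\epsilon_s},\qquad b\in\overline B.
\]
Let $M_0$ be the kernel of $K\to H/M$, and let $M_{j+1}$ be the kernel of $M_j\to H_1(M_j;\Q)$. These subgroups are normal in $K\rtimes\overline B$, and each $K/M_j$ lies in $\E$. Define
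\[
\overline H=(K/M_c)\rtimes\overline B,
\]
and let $\pi$ be the quotient map. It kills $B^{(c)}$. It separates $r$, because $H\to H/M$ factors through it. In case \eqref{os1}, $\overline H$ is solvable. It remains to bound $A\cap\ker\pi$.

Let $Z$ be the presentation complex of $K$, and let $\Theta\subset Z$ be the subgraph formed by the edges $z[b]$ with $b\in\overline C$. Let $Z_j$ be the cover of $Z$ corresponding to $M_j$, and let $\Theta_j\subset Z_j$ be the preimage of $\Theta$. We claim that
\begin{equation}
\label{relative}
H_2(Z_j,\Theta_j;\Q)=0\qquad\text{for all }j\geqslant 0.
\end{equation}

The chain groups of $Z_j$ are free modules over the domain $\Q[K/M_j]$, with bases indexed by the cells of $Z$. The word $r'$ labels an embedded loop in the Cayley graph of $(K/M_j)\rtimes\overline B$. Hence a lift of $r_b$ to $Z_j$ traverses no edge twice. It follows that every generator occurring in $r_b$ has a non-zero coefficient in $\partial r_b$.

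We next order $\overline B$. Write $\overline B=N\rtimes\overline C$ and restrict a bi-order of $\overline B$ to each factor. Declare $\nu\gamma$, with $\nu\in N$ and $\gamma\in\overline C$, to be positive if $\nu>1$, or if $\nu=1$ and $\gamma>1$. This defines a left order on $\overline B$ in which $\overline C$ is convex. Let $\gamma^-$ and $\gamma^+$ be the least and the greatest of the $\gamma_i$ in this order.

Suppose that a non-zero 2-chain $\sum_b\lambda_br_b$ has boundary supported in $\Theta_j$. Among the finitely many $b$ with $\lambda_b\neq0$, let $b_+$ maximise $b\gamma^+$ and let $b_-$ minimise $b\gamma^-$. Some generator $z[b_+\gamma^+]$ occurs in $r_{b_+}$, and it occurs in no other relator of the chain. Its coefficient in the boundary is a product of two non-zero elements of a domain. Therefore $b_+\gamma^+\in\overline C$. In the same way, $b_-\gamma^-\in\overline C$. For every $i$ we have
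\[
b_-\gamma^-\leqslant b_+\gamma^-\leqslant b_+\gamma_i\leqslant b_+\gamma^+,
\]
so $b_+\gamma_i\in\overline C$ by convexity. As $\gamma_1=1$, all the $\gamma_i$ lie in $\overline C$. This contradicts the choice of $c$ and proves \eqref{relative}.

Let $L=\pi_1(\Theta)$, and let $L_j\leqslant L$ be the preimage of $M_j$. Then $L_j$ is the fundamental group of a component of $\Theta_j$, so $H_1(L_j;\Q)\to H_1(M_j;\Q)$ is injective by \eqref{relative}. Since $L_j$ is free, this gives $L_{j+1}=[L_j,L_j]$. Thus $L_c\leqslant L^{(c)}$.

Finally, $\pi|_A$ factors through $A/\normal{C^{(c)}}=L\rtimes\overline C$. As $\overline C$ embeds in $\overline B$, the kernel of $L\rtimes\overline C\to\overline H$ is $L_c$. Hence $A\cap\ker\pi\leqslant A^{(c)}$.
\end{proof}

\begin{proof}[Proof of \cref{one_sided}]
Take $c$ and $\pi$ from \cref{magnus}. Consider the endomorphism $\tau=\sigma^{-1}\circ\rho$ of $H$, whose image is $A$, and put
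\[
N=\bigcap_{j\geqslant0}\ker(\pi\circ\tau^j).
\]
In case \eqref{os1}, the group $H/N$ embeds in a Cartesian power of a solvable locally indicable group, so it is solvable and locally indicable. In case \eqref{os2}, the map $\tau^{n+1}$ is trivial, so $H/N$ embeds in a finite power of $\overline H$. In both cases $H/N\in\E$.

For $a\in A$ we have $\tau(\sigma(a))=a$. Hence $\sigma(a)\in N$ if and only if $a\in N$ and $\pi(\sigma(a))=1$. The second condition follows from the first: if $a\in N$, then $a\in A^{(c)}$, and so $\sigma(a)\in B^{(c)}\leqslant\ker\pi$. We conclude that
\[
\sigma(A\cap N)=B\cap N.
\]
Moreover $\tau(N)\leqslant A\cap N$, which gives $\rho(N)=\sigma(\tau(N))\leqslant N$.

Thus $\sigma$ induces an isomorphism between the images of $A$ and $B$ in $H/N$, and $\rho$ induces a retraction of $H/N$ onto the image of $B$. By \cref{retract}, there is a homomorphism $G\to V\rtimes\langle t\rangle$ whose restriction to $H$ has kernel $N$. Here $V\in\E$, and $V$ is locally solvable in case \eqref{os1}. Since $N\leqslant\ker\pi$, this homomorphism separates $r$. Its kernel is free by \cref{criterion}.
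\end{proof}

\begin{proof}[Proof of \cref{BG}]
The relator of $G(l,k)$ is $r=a_1a_0^la_1^{-1}a_0^{-k}$. It is one-sided, with $\rho(a_0)=1$, and $H\cong\BS(l,k)$. Let $\Z$ act on $\Q$ by multiplication by $k/l$. The natural map $H\to\Q\rtimes\Z$ is injective on $\langle a_0\rangle$, so its kernel acts freely on the Bass--Serre tree and is free. Hence $H$ is free-by-$\E$ and residually rationally solvable, and \cref{one_sided}\eqref{os1} applies.
\end{proof}

\section{The groups of Baumslag, Miller and Troeger}

Throughout this section, $R$ and $P$ are as in \cref{BMT}, and $a_i=t^iat^{-i}$. We fix a quotient $\overline P\in\E$ of $P$ which has free kernel, separates $R$, and through which the exponent sum in $y$ factors. Such a quotient is obtained by intersecting the given free normal subgroup with the kernel of the exponent sum and then passing to a term of its derived series. The group $\overline P$ retracts onto $\langle y\rangle$, and $p$ is an element of infinite order in the kernel of this retraction. If $P$ is residually rationally solvable, we may take $\overline P$ to be solvable.

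\subsection{Relators with a lowest letter}

\begin{lemma}
\label{amalgam}
Let $B$ be a free group and let $1\neq v\in B$. Then $P*_{y=v}B$ has a free normal subgroup whose quotient lies in $\E$ and in which $B$ has solvable image. The quotient is solvable if $\overline P$ is.
\end{lemma}

\begin{proof}
Write $\overline P=K\rtimes\langle y\rangle$. Choose $c$ so that $v$ has non-trivial image, necessarily of infinite order, in $B/B^{(c)}$. Consider the natural map to $W_1(K,\langle v\rangle,B/B^{(c)})$. Its kernel acts on the Bass--Serre tree with free vertex stabilisers and trivial edge stabilisers, so it is free.
\end{proof}

\begin{proof}[Proof of \cref{BMT} in case \eqref{bmt1}]
Let $n$ be the largest height and let $B=F(a_1,\dots,a_n)$. Put $g_0=a_{h_1}^{e_1}\cdots a_{h_s}^{e_s}\in B$, so that $gag^{-1}=g_0a_{h_{s+1}}g_0^{-1}$.

If $h_{s+1}>0$, then the relator is $R(a_0,v)$ with $v=gag^{-1}\in B$. It is one-sided, with $\rho(a_0)=1$, and $H=P*_{y=v}B$. The result follows from \cref{amalgam} and \cref{one_sided}\eqref{os2}.

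If $h_{s+1}=0$, then $g_0\neq1$ and the relator is $R_1(a_0,g_0)$, where $R_1(p,y)=R(p,ypy^{-1})$. By the previous paragraph with $g=t$, the group $\langle p,y\mid R_1\rangle$ is free-by-$\E$. We may therefore argue as before, with $R_1$ in place of $R$ and with $v=g_0$.
\end{proof}

Using retractions with $\rho(X_0)\neq1$, we may also replace $a$ with a word that is not primitive in $F(a,t)$.

\begin{corollary}
Let $u$ be a word in $a_0,\dots,a_{n-1}$ in which $a_0^{\pm1}$ occurs exactly once, and let $v$ be a reduced word in $a_1,\dots,a_n$ involving $a_n$. If $P$ is residually rationally solvable, then $\langle a,t\mid R(u,v)\rangle$ is free-by-$\E$.
\end{corollary}

\begin{proof}
The elements $u,a_1,\dots,a_n$ form a basis of $F(a_0,\dots,a_n)$, and $A=\langle u\rangle*C$. So $R(u,v)$ is conjugate into neither $A$ nor $B$. Killing $u$ defines a retraction $H\to B$ which sends $a_0$ into $C$. By \cref{amalgam}, the group $H=P*_{y=v}B$ is residually rationally solvable. Now apply \cref{one_sided}\eqref{os1}.
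\end{proof}

For example, we may take $u=ata^{-1}t^{-1}$ and $v=t^jut^{-j}$ with $j\geqslant1$.

\subsection{Relators with a single peak}

In case \eqref{bmt2} of \cref{BMT}, there need not be a retraction $H\to B$. We instead adjoin the generators $a_i$ one at a time, each as a new stable letter. The difficulty is to do so in such a way that the group generated by $a_i,\dots,a_j$ depends only on $j-i$.

Fix integers $c\geqslant1$ and $e\neq0$. Let $\Lambda$ be a group with an element $u$ of infinite order, an element $v$, and a homomorphism $\chi\colon\Lambda\to\Z$ such that $\chi(v)=1$. Identifying $v$ with $p$, we write $\Lambda=\ker\chi\rtimes\langle p\rangle$ and form
\[
\Lambda^+=W_c\big(\ker\chi,\langle p\rangle,\overline P\big).
\]
This group retracts onto $\overline P$, and hence onto $\langle y\rangle$. The kernel $K^+$ of the retraction onto $\langle y\rangle$ contains $\Lambda$. Apply the construction in the proof of \cref{retract}, with parameter $c$, to $\Lambda^+$ and the isomorphism $\langle u\rangle\to\langle y\rangle$ sending $u$ to $y$. This yields a group $V$ with a shift automorphism. Define
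\[
T(\Lambda)=W_c\big(V,\langle x^e\rangle,\langle x\rangle\big),
\]
where $\langle x\rangle$ is infinite cyclic and $x^e$ acts on $V$ as the shift.

The group $T(\Lambda)$ contains $\Lambda^+$ and satisfies $x^eux^{-e}=y$. It is therefore generated by $\Lambda$ and $x$, and $R(v,x^eux^{-e})=1$ holds in it. In each group $W_c(K,J,U)$ the two factors intersect in $J$, so
\begin{equation}
\label{intersections}
\overline P\cap\Lambda=\langle v\rangle\qquad\text{and}\qquad\overline P\cap x^e\Lambda x^{-e}=x^e\langle u\rangle x^{-e}.
\end{equation}

We also need a version without a relation. For any group $\Lambda$, apply the construction of \cref{retract}, with parameter $c$, to $\Lambda$ itself with trivial associated subgroups. Call the result $V^0$, and put $T_0(\Lambda)=W_c(V^0,\langle x^e\rangle,\langle x\rangle)$. This is a quotient of $\Lambda*\langle x\rangle$ by a subgroup of its $c^{\text{th}}$ derived subgroup. If $\Lambda\in\E$, then both $T(\Lambda)$ and $T_0(\Lambda)$ lie in $\E$.

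\begin{lemma}
\label{functorial}
Let $\Lambda'\leqslant\Lambda$.
\begin{enumerate}
\item\label{f1} The subgroup $\langle\Lambda',x\rangle$ of $T_0(\Lambda)$ is $T_0(\Lambda')$.
\item\label{f2} If $u,v\in\Lambda'$, then the subgroup $\langle\Lambda',x\rangle$ of $T(\Lambda)$ is $T(\Lambda')$.
\item\label{f3} If $\Lambda'\cap\langle u\rangle=1$, then the subgroup $\langle\Lambda',x\rangle$ of $T(\Lambda)$ is $T_0(\Lambda')$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \eqref{f1} and \eqref{f2}, apply \cref{restriction} to each group $W_c(K,J,U)$ used in the construction. At every step the primed subgroup $U'$ contains $J$, and $K'$ is invariant under $J$.

For \eqref{f3}, recall that $V$ is the union of the groups
\[
V_{[i,j]}=W_c\big(K_i^+,\langle u_{i+1}\rangle,V_{[i+1,j]}\big).
\]
Let $V'_{[i,j]}$ be the subgroup generated by the copies $\Lambda'_i,\dots,\Lambda'_j$. We show by induction on $j-i$ that $V'_{[i,j]}\cap\Lambda_i^+=\Lambda'_i$ and that, for $i<j$,
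\[
V'_{[i,j]}=W_c\big(\Lambda'_i,1,V'_{[i+1,j]}\big).
\]
The case $i=j$ is trivial. If $i<j$, the inductive hypothesis gives
\[
V'_{[i+1,j]}\cap\langle u_{i+1}\rangle=\Lambda'_{i+1}\cap\langle u_{i+1}\rangle=1.
\]
Since $\Lambda'_i\leqslant K_i^+$, both statements follow from \cref{restriction}. The union of the $V'_{[i,j]}$ is thus the group $V^0$ associated with $\Lambda'$. A last application of \cref{restriction} adjoins $x$.
\end{proof}

\begin{proof}[Proof of \cref{BMT} in case \eqref{bmt2}]
After conjugating by a power of $t$, the relator becomes a cyclically reduced word
\[
r=R(a_b,g_0a_mg_0^{-1}),\qquad g_0=fa_n^ef'.
\]
Here $0\leqslant b,m<n$, and $f$ and $f'$ are reduced words in $a_0,\dots,a_{n-1}$. The word $f$ does not begin with $a_b^{\pm1}$, and $f'$ does not end with $a_m^{\pm1}$. Put
\[
v=f^{-1}a_bf\qquad\text{and}\qquad u=f'a_mf'^{-1},
\]
so that $f^{-1}rf=R(v,a_n^eua_n^{-e})$. Since the smallest height occurs after the largest, the reduced word $u$ involves $a_0$.

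Let $\Phi$ be the free solvable group of derived length $c$ on $a_0,\dots,a_{n-1}$. We choose $c$ so large that the following hold in $\Phi$:
\begin{enumerate}
\item[($\alpha$)] No power $u^k$ with $k\neq0$ lies in $\langle a_1,\dots,a_{n-1}\rangle$.
\item[($\beta$)] Distinct prefixes $\gamma$ of $f$ give distinct cosets $\langle a_b\rangle\gamma$, and distinct prefixes $\delta$ of $f'$ give distinct cosets $\langle u\rangle\delta$.
\end{enumerate}
To see that this is possible, note that both statements hold in the free group and that the three subgroups involved are retracts. An element lies in a retract precisely when it is fixed by the retraction. Since roots in $\Phi$ are unique, $(\alpha)$ and $(\beta)$ amount to the non-triviality of finitely many words.

By induction on $j-i$, we now define groups $E_{[i,j]}\in\E$, generated by $a_i,\dots,a_j$ and depending only on $j-i$ up to a shift of indices. They will have the following properties:
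\begin{enumerate}
\item[(a)] If $i<j$, then the subgroups $\langle a_i,\dots,a_{j-1}\rangle$ and $\langle a_{i+1},\dots,a_j\rangle$ are $E_{[i,j-1]}$ and $E_{[i+1,j]}$ respectively.
\item[(b)] If $j-i<n$, then $E_{[i,j]}$ maps onto the free solvable group of derived length $c$ on $a_i,\dots,a_j$.
\item[(c)] The exponent sum in $a_q$ factors through $E_{[i,j]}$ whenever $q>j-n+b$.
\end{enumerate}
Let $E_{[i,i]}$ be infinite cyclic. For $i<j$, put $\Lambda=E_{[i,j-1]}$ and $x=a_j$, and let $\Lambda'=\langle a_{i+1},\dots,a_{j-1}\rangle\leqslant\Lambda$. By induction, $\Lambda'$ is $E_{[i+1,j-1]}$, or is trivial if $j=i+1$.

If $j-i<n$, let $E_{[i,j]}=T_0(\Lambda)$. Then (a) follows from \cref{functorial}\eqref{f1}. Property (b) follows from the description of $T_0(\Lambda)$ as a quotient of $\Lambda*\langle x\rangle$, and it implies (c).

If $j-i\geqslant n$, shift the indices in $u$ and $v$ by $j-n$. The resulting elements lie in $E_{[j-n,j-1]}\leqslant\Lambda$, and $u$ has infinite order by (b) and $(\alpha)$. By (c), the exponent sum in $a_{j-n+b}$ defines a homomorphism $\chi\colon\Lambda\to\Z$, and $\chi(v)=1$. Let $E_{[i,j]}=T(\Lambda)$.

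When $j-i>n$, we have $u,v\in\Lambda'$, and (a) follows from \cref{functorial}\eqref{f2}. When $j-i=n$, we have $\Lambda'\cap\langle u\rangle=1$ by (b) and $(\alpha)$, and (a) follows from \cref{functorial}\eqref{f3}. To check (c), note that $T(\Lambda)$ has the same abelianisation as
\[
\langle\Lambda,\overline P,x\mid v=p,\ x^eux^{-e}=y\rangle.
\]
The exponent sum in $x$ is defined on this group. Moreover, any homomorphism $\psi\colon\Lambda\to\Z$ with $\psi(v)=0$ extends to it by $p\mapsto0$, $y\mapsto\psi(u)$ and $x\mapsto0$. This proves (c) and completes the construction.

By (a), the groups $E_{[i,j]}$ have a union $E\in\E$, which admits the shift automorphism $a_i\mapsto a_{i+1}$. The relator $r$ holds in $E_{[0,n]}$, so we obtain a homomorphism $\langle a,t\mid r\rangle\to E\rtimes\langle t\rangle$. By \cref{criterion}, it remains to show that $r$ labels an embedded loop in $E_{[0,n]}=T(\Lambda)$, where now $\Lambda=E_{[0,n-1]}$ and $x=a_n$.

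The elements $a_b$ and $g_0a_mg_0^{-1}$ generate the conjugate $P'=f\overline Pf^{-1}$, in which $R$ labels an embedded loop. Every vertex of the loop labelled by $r$ has the form $\xi\gamma$, where $\xi\in P'$ is a vertex of the loop labelled by $R$ and $\gamma$ is a prefix of $g_0$. No pair $(\xi,\gamma)$ arises twice. It therefore suffices to show that distinct prefixes $\gamma,\gamma'$ of $g_0$ give distinct cosets $P'\gamma$ and $P'\gamma'$.

Suppose that $\gamma\gamma'^{-1}\in P'$. The exponent sum in $x$ vanishes on $P'$, so $\gamma$ and $\gamma'$ have the same exponent sum in $x$. If this sum is strictly between $0$ and $e$, then $\gamma=\gamma'$. If it is $0$, then both are prefixes of $f$, and $\gamma\gamma'^{-1}\in f\langle v\rangle f^{-1}=\langle a_b\rangle$ by \eqref{intersections}. If it is $e$, then $\gamma=fx^e\delta$ and $\gamma'=fx^e\delta'$ for prefixes $\delta,\delta'$ of $f'$, and $\delta\delta'^{-1}\in\langle u\rangle$ by \eqref{intersections}. In the last two cases, (b) and $(\beta)$ give $\gamma=\gamma'$.
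\end{proof}

The proof uses in an essential way that $a_n$ occurs in a single syllable of $g_0$. We expect that this restriction can be removed.

\begin{conjecture}
\label{conj}
The conclusion of \cref{BMT} holds for every word $g\notin\langle a\rangle$.
\end{conjecture}

\section{The derived series}

Let $k>1$ and $G=G(1,k)$, so that $a_{i+1}a_ia_{i+1}^{-1}=a_i^k$ for all $i$. We show that $a$ has finite order in each solvable quotient of $G$, but that these orders are unbounded when $k-1$ has an odd prime factor.

\begin{lemma}
\label{nontrivial}
The subgroup $G^{(\omega)}$ is non-trivial.
\end{lemma}

\begin{proof}
Let $Q$ be a solvable quotient of $G$. If $a^m\in Q^{(j)}$ for some $m>0$, then
\[
a_1^ma_0^ma_1^{-m}a_0^{-m}=a^{m(k^m-1)}\in Q^{(j+1)}.
\]
By induction, every $Q^{(j)}$ contains a positive power of $a$. Hence $a$ has finite order in $Q$.

Put $d=a_1^{-1}a_0a_1$, so that $d^k=a_0$. In $Q$, the elements $d$ and $a_0$ have the same finite order, and so $d$ is a positive power of $a_0$. It follows that $da_{-1}d^{-1}$ is a power of $a_{-1}$ in $Q$. Thus the commutator $[da_{-1}d^{-1},a_{-1}]$ lies in $G^{(\omega)}$.

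On the other hand, the subgroup $\langle a_{-1},a_0,a_1\rangle$ of $G$ is the amalgam of two copies of $\BS(1,k)$ over $\langle a_0\rangle$. The elements $a_{-1}$ and $d$ lie in different factors, and neither lies in $\langle a_0\rangle$. The commutator is therefore a reduced word of length eight in this amalgam, and is non-trivial.
\end{proof}

The next lemma is essentially due to Glebsky \cite{Gl16}, who constructed large finite $q$-quotients of the generalised Higman groups. We give a short proof using the following criterion, which Schmidt \cite[Theorem 5.5]{Sc07} derived from work of Labute \cite{La06}. Let $q$ be an odd prime, and let $\Pi$ be a finitely presented pro-$q$ group with $H^2(\Pi;\mathbb F_q)\neq0$. Suppose that $H^1(\Pi;\mathbb F_q)=U\oplus U'$, where the cup product vanishes on $U'\otimes U'$ and maps $U\otimes U'$ onto $H^2(\Pi;\mathbb F_q)$. Then $\Pi$ has cohomological dimension two.

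\begin{lemma}
\label{infinite_order}
If an odd prime $q$ divides $k-1$, then $a$ has infinite order in $G/G^{(\omega)}$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the pro-$q$ group with generators $a_i$ and relators $[a_{i+1},a_i]a_i^{1-k}$, for $i\in\Z/4\Z$. The relators lie in the Frattini subgroup, so $H^1(\Pi;\mathbb F_q)$ has a basis $\chi_0,\dots,\chi_3$ dual to the generators.

Evaluation on the relators embeds $H^2(\Pi;\mathbb F_q)$ in $\mathbb F_q^4$, and cup products are read from the commutators in the relators \cite[Proposition 3.9.13]{NSW08}. The class $\chi_i\cup\chi_{i+1}$ is, up to sign, the $i^{\text{th}}$ standard basis vector. The classes $\chi_i\cup\chi_i$ and $\chi_i\cup\chi_{i+2}$ vanish. So the criterion applies with $U=\langle\chi_0,\chi_2\rangle$ and $U'=\langle\chi_1,\chi_3\rangle$. In particular, $\Pi$ is torsion-free, and $a_0$ has infinite order in it.

Sending $t$ to the cyclic shift gives a homomorphism $G\to\Pi\rtimes\Z/4\Z$. The target is an inverse limit of finite solvable groups, so this homomorphism kills $G^{(\omega)}$.
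\end{proof}

\begin{proof}[Proof of \cref{derived}]
The group $G$ is an HNN extension of $\langle a_0,a_1\rangle\cong\Z[1/k]\rtimes\Z$. Every non-trivial normal subgroup of this base group contains a non-trivial power of $a_0$. By \cref{infinite_order}, the subgroup $G^{(\omega)}$ therefore meets every conjugate of the base trivially. It acts freely on the Bass--Serre tree, and so it is free. By \cref{nontrivial} it is non-trivial, and hence not perfect.
\end{proof}

\end{document}
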